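\documentclass[reqno,10pt,a4paper]{amsart}

\usepackage[margin=0.9in]{geometry}
\usepackage{parskip}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A mass--volume inequality for closed three-manifolds]{A mass--volume inequality for closed three-manifolds with positive scalar curvature}
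\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a closed three-manifold with scalar curvature at least $6$ has volume at least $2\pi^2/(1+Cm)$, where $m$ is the ADM mass of its Green's function blow-up at an arbitrary point and $C$ is a universal constant.
This is a counterpart of the Gursky--Malchiodi inequality for Einstein four-manifolds, with no hypothesis on the Ricci curvature or the topology, and its dependence on $m$ has the optimal order at zero and at infinity.
We also deduce a universal mass gap for three-dimensional Yamabe metrics.
\end{abstract}

\maketitle

\section{Introduction} \label{sec: intro}

We study how large the mass of a Green's function on a closed three-manifold has to be.
The Positive Mass Theorem \cite{SY} says that this mass is non-negative and vanishes only on the sphere, which is the decisive step in Schoen's solution of the Yamabe problem \cite{Schoen}.
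It gives no lower bound.
Gursky and Malchiodi \cite{GM} found a lower bound in terms of the volume for positive Einstein four-manifolds, and used it to prove mass gap theorems.
Three-dimensional Einstein manifolds are space forms, so the meaningful question in that dimension is whether such a bound follows from the scalar curvature alone.
We will show that it does.
The main tool is a Sobolev inequality on asymptotically flat manifolds, with the sharp Euclidean constant and a remainder linear in the mass.

\subsection{The mass--volume inequality.}
Let $(M,g)$ be a smooth, closed, connected Riemannian three-manifold with $\scal \geq 6$.
For $p \in M$, let $G>0$ be the solution of $(-\Delta + 3/4)G = 4\pi\delta_p$.
Then $G = \dist(p,\cdot)^{-1} + A + o(1)$ near $p$, and the blow-up $(M\setminus\{p\}, G^4 g)$ is asymptotically flat, with non-negative scalar curvature and ADM mass
\[
m(M,p) := 2A
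\]
(cf.~Appendix \ref{sec: appendix}).
When $\scal \equiv 6$, the operator is the conformal Laplacian and $m(M,p)$ is the mass that appears in the Yamabe problem.
For variable scalar curvature, this operator and its mass were studied by Manea \cite{Manea}.
Our main result is the following.

\begin{theorem} \label{th: mass volume}
There is a universal constant $C>0$ with the following property.
If $(M,g)$ is a closed, connected Riemannian three-manifold with $\scal \geq 6$, then, for every $p\in M$,
\begin{equation} \label{eq: mass volume}
\bigl(1 + C\, m(M,p)\bigr) \vol(M,g) \geq 2\pi^2 .
\end{equation}
\end{theorem}

The right-hand side is the volume of the unit sphere, for which the mass is zero and equality holds.
Round spheres of radius less than one show that $m(M,p)$ cannot be replaced in \eqref{eq: mass volume} by a quantity of smaller order, either as the mass tends to zero or as it tends to infinity (cf.~Example \ref{ex: spheres}).

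\subsection{The Sobolev inequality with a mass remainder.}
In this paper, an \emph{asymptotically flat} three-manifold $(N,\gamma)$ is smooth, complete, connected, without boundary, and has one end.
The end carries coordinates $z$ in which $\partial^j(\gamma - \delta) = O(|z|^{-q-j})$ for $0\leq j \leq 2$ and some $q > 1/2$, and $\scal_\gamma$ is integrable.
We denote by
\[
S := \tfrac34 (2\pi^2)^{2/3}
\]
the best constant in the Euclidean inequality $S\|f\|_6^2 \leq \int_{\R^3} |\partial f|^2$.

\begin{theorem} \label{th: sobolev}
There is a universal constant $C>0$ with the following property.
Let $(N,\gamma)$ be an asymptotically flat three-manifold with $\scal_\gamma \geq 0$ and ADM mass $m$.
Then there is a smooth function $\theta : N \to [0,1]$, equal to one outside a compact set, such that
\begin{equation} \label{eq: capacity}
\int_N |\nabla\theta|^2 \leq Cm
\end{equation}
and such that every Lipschitz function $f$ with compact support contained in $\supp\theta$ satisfies
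\begin{equation} \label{eq: sobolev}
S\|f\|_6^2 \leq \int_N |\nabla f|^2 + Cm \|f\|_\infty^2 .
\end{equation}
\end{theorem}

Thus the sharp Euclidean inequality holds, up to an error linear in the mass, away from a set whose capacity is also at most linear in the mass.
Some set has to be excluded.
Behind a Schwarzschild neck of fixed mass there may be a region of arbitrarily large volume, and a function equal to one on that region violates \eqref{eq: sobolev}.

\subsection{Proof and context discussion.}
We obtain Theorem \ref{th: sobolev} from the mass formula of Bray, Kazaras, Khuri, and Stern \cite{BKKS}, which rests on Stern's integration of the Bochner and Gauss--Bonnet formulae over level sets \cite{Stern}.
Dong and Song \cite{DS} used this formula to prove the stability of the Positive Mass Theorem, by showing that the harmonic coordinates form an almost isometric chart outside a set with small boundary area.
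We take from their work the idea of cutting along the Gram matrix of these coordinates, but we measure the discarded set by its capacity.
In the resulting chart, the metric is within $O(\sqrt m)$ of the Euclidean one in $\dot H^1$, so one first expects an error of order $\sqrt m$ in \eqref{eq: sobolev}.
The Bianchi--Egnell inequality \cite{BE} reduces the matter to Euclidean extremals.
For these, the first variation of the Sobolev quotient is an integral of the scalar curvature, which is $O(m)$.
Errors linear in the mass were previously known for other Euclidean inequalities, notably in the isoperimetric inequality for large regions (cf.~\cite{JL}).

For Theorem \ref{th: mass volume}, we work on the blow-up, where $s := G^{-1}$ solves
\begin{equation} \label{eq: intro pde}
-\Delta s = \tfrac34 s^5, \qquad \tfrac34 \int s^5 = 4\pi, \qquad \int s^6 = \vol(M,g).
\end{equation}
If the Euclidean Sobolev inequality held on the blow-up, testing it with $s$ would give $\vol(M,g) \geq 2\pi^2$ at once.
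The difficulty is that $s$ has no a priori bound and may concentrate on the discarded set.
The second identity in \eqref{eq: intro pde} forces a definite part of $s$ to remain in the chart.
A De Giorgi iteration then shows that any concentration contributes at least as much volume as it costs, up to $O(m)$.

The closest earlier results are those of \cite{GM}, which require the Einstein equation, and those of \cite{Manea}.
The latter express $m(M,p)$ through monotone quantities when the regular level sets of $G$ are connected; they do not include a lower bound for the volume.
We make no assumption on the level sets.

\subsection{The mass gap for Yamabe metrics.}
Under a conformal change $g \mapsto \phi^4 g$, the mass of the conformal Laplacian at $p$ is multiplied by $\phi(p)^{-2}$.
A uniform lower bound can therefore hold only for a preferred representative of the conformal class.
Recall that the Yamabe constant $Y(M,[g])$ is the infimum of $\vol^{-1/3}\int \scal$ over the conformal class of $g$, and that a \emph{Yamabe metric} is a minimizer.

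\begin{corollary} \label{cor: gap}
Let $g$ be a Yamabe metric with $\scal \equiv 6$ on a closed, connected three-manifold $M$, and let $C$ be the constant of Theorem \ref{th: mass volume}.
Then, for every $p \in M$,
\[
m(M,p) \geq \frac1C \left[ \left( \frac{Y(\Sph^3)}{Y(M,[g])} \right)^{3/2} - 1 \right].
\]
If $M$ is neither $\Sph^3$ nor a connected sum of $\Sph^2$-bundles over the circle, then $m(M,p) \geq 1/C$.
\end{corollary}

Schoen showed that a positive mass forces $Y(M,[g]) < Y(\Sph^3)$; the corollary is a quantitative statement in the reverse direction.
For the geometric consequences of an almost maximal Yamabe constant, see \cite{MY}.

To our knowledge, no uniform positive lower bound of this kind was known in dimension three, although we have not seen the question recorded as a formal conjecture.
We do not determine the best constant in \eqref{eq: mass volume}, and we do not treat higher dimensions.

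\subsection{Organization of the paper.}
We prove Theorem \ref{th: sobolev} in Section \ref{sec: sobolev} and Theorem \ref{th: mass volume} in Section \ref{sec: mass volume}.
Section \ref{sec: applications} contains the proof of Corollary \ref{cor: gap} and the example showing optimality.
The asymptotics of $G$ are verified in Appendix \ref{sec: appendix}.
Throughout, $C$ denotes a universal constant which may change from line to line.

\section{The proof of Theorem \ref{th: sobolev}} \label{sec: sobolev}

In this section, $(N,\gamma)$ is asymptotically flat, with $\scal_\gamma\geq0$ and ADM mass $m$.
We write $\nabla$ for derivatives with respect to $\gamma$ and $\partial$ for Euclidean derivatives.
Constants denoted by $C_\eps$ depend only on a parameter $\eps$, which will be fixed at the end of the section.

We use two published results.
The first concerns the \emph{exterior region} $E$ of $N$ (cf.~\cite[Lemma 4.1]{HI}).
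This is a complete manifold with compact, minimal, possibly empty boundary, diffeomorphic to the complement of finitely many open balls in $\R^3$.
It is the metric completion of an open subset of $N$ containing the end.

\begin{theorem}[Bray--Kazaras--Khuri--Stern \cite{BKKS}] \label{th: BKKS}
There are harmonic functions $u^1,u^2,u^3$ on $E$, satisfying the Neumann condition on $\partial E$, such that $u^i - z^i = o(|z|)$ and $\partial(u^i - z^i) = o(1)$ at infinity, and
\[
\int_E \left( \frac{|\hess u^i|^2}{|\nabla u^i|} + \scal_\gamma |\nabla u^i| \right) \leq 16\pi m, \qquad i=1,2,3 .
\]
\end{theorem}

In particular, $m\geq0$.
The second result is the stability of the Euclidean inequality.
By a \emph{bubble} we mean a function
\[
U(x) = c_0 \lambda^{1/2}\bigl(1+\lambda^2|x-y|^2\bigr)^{-1/2}, \qquad \lambda>0,\ y\in\R^3,
\]
where $c_0>0$ is chosen so that $\|U\|_6=1$.
The multiples of bubbles are exactly the extremals of the Sobolev inequality \cite{Aubin, Talenti}, and $-\Delta U = SU^5$.
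By scaling,
\begin{equation} \label{eq: bubble norms}
\|\partial U\|_3 + \|U^5\|_{3/2} \leq C\|U\|_\infty, \qquad \|U^6\|_{3/2}\leq C\|U\|_\infty^2 .
\end{equation}

\begin{theorem}[Bianchi--Egnell \cite{BE}] \label{th: BE}
For every $f \in \dot H^1(\R^3)$,
\[
\inf_{c\in\R,\ U} \|\partial(f - cU)\|_2^2 \leq C\bigl( \|\partial f\|_2^2 - S\|f\|_6^2 \bigr),
\]
where $U$ ranges over all bubbles.
\end{theorem}

We begin by turning the harmonic coordinates into a chart.
Injectivity will be obtained by cutting off where the number of preimages differs from one.

\begin{lemma} \label{lem: chart}
Let $0<\eps<1/8$.
There is a diffeomorphism from an open set $\Omega\subset N$ onto an open set $D \subset \R^3$, by which we identify the two, and there are smooth functions $\sigma,\theta:\R^3\to[0,1]$, equal to one outside a compact set, with the following properties.
\begin{enumerate}
\item We have $\supp\sigma\subset D$, and $\sigma = 1$ on $\supp\theta$.
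\item The tensor $H := \gamma-\delta$ satisfies $|H|\leq2\eps$ on $D$ and tends to zero at infinity.
\item We have
\begin{equation} \label{eq: chart energy}
\int_D \bigl(|\partial H|^2 + \scal_\gamma\bigr)\,dx + \int_{\R^3}\bigl(|\partial\sigma|^2+|\partial\theta|^2\bigr)\,dx + \|\sigma H\|_6^2 \leq C_\eps m .
\end{equation}
\item The extension of $\theta|_\Omega$ by zero is smooth on $N$ and equal to one outside a compact subset of $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $u := (u^1,u^2,u^3)$, $h^{ij} := \langle\nabla u^i,\nabla u^j\rangle$, and $Q := |h-I|$, where we use the Hilbert--Schmidt norm.
Along $\partial E$, the three gradients lie in a plane, so $Q\geq1$ there.
On $\{Q<1/2\}$, the map $u$ is a local diffeomorphism whose differential distorts lengths by at most $\sqrt2$, and $|\nabla Q|\leq C|\hess u|$.
Theorem \ref{th: BKKS} therefore gives
\begin{equation} \label{eq: hessian bound}
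\int_{Q<1/2}\bigl(|\hess u|^2 + \scal_\gamma\bigr) \leq Cm .
\end{equation}

By its asymptotics, $u$ is proper and $Q\to0$ at infinity.
Moreover, each $y$ with $|y|$ large has exactly one preimage.
Indeed, all its preimages lie in the coordinate ball $\{|z-y|\leq|y|/2\}$, which the contraction $z\mapsto y+z-u(z)$ maps to itself.

Choose smooth functions $\eta_1,\eta_2 : E\to[0,1]$ of $Q$ as follows.
The first equals one on $\{Q\leq\eps\}$ and vanishes on $\{Q\geq2\eps\}$; the second equals one on $\{Q\leq\eps/4\}$ and vanishes on $\{Q\geq\eps/2\}$.
Define
\[
n_a(y) := \sum_{x\in u^{-1}(y)}\eta_a(x)^2, \qquad y\in\R^3,\quad a=1,2 .
\]
Since $u$ is proper and is a local diffeomorphism near $\{Q\leq2\eps\}$, these sums are locally finite and define smooth functions, which equal one near infinity.
By the Cauchy--Schwarz inequality,
\[
|\partial n_a|^2(y) \leq Cn_a(y)\sum_{x\in u^{-1}(y)}|\nabla\eta_a|^2(x).
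\]
The area formula and \eqref{eq: hessian bound} now imply that
\begin{equation} \label{eq: multiplicity}
\int_{n_a\leq2}|\partial n_a|^2\,dy \leq C\int_E|\nabla\eta_a|^2 \leq C_\eps m .
\end{equation}

Let $D := \{n_1<2\}\cap\{n_2>0\}$.
A point of $D$ has a preimage with $Q<\eps/2$, because $n_2>0$.
It has at most one preimage with $Q\leq\eps$, because $n_1<2$.
Hence $u$ maps $\Omega := u^{-1}(D)\cap\{Q<\eps\}$ diffeomorphically onto $D$, and $Q<\eps/2$ on $\Omega$.
In this chart, $\gamma^{ij}=h^{ij}$ and $\Gamma^l_{ij}=-(\hess u^l)_{ij}$.
This gives (2), as well as $|\partial H|\leq C|\hess u|$.

Next, fix smooth functions $\zeta_1,\zeta_2:\R\to[0,1]$.
We take $\zeta_1$ supported in $(1/2,3/2)$ and equal to one on $[3/4,5/4]$, and $\zeta_2$ supported in $(3/4,5/4)$ with $\zeta_2(1)=1$.
Set
\[
\sigma := \zeta_1(n_1)\zeta_1(n_2), \qquad \theta := \zeta_2(n_1)\zeta_2(n_2).
\]
Then (1) holds, and \eqref{eq: hessian bound} and \eqref{eq: multiplicity} bound the two integrals in \eqref{eq: chart energy}.
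The tensor $\sigma H$ is smooth on $\R^3$, tends to zero at infinity, and satisfies $\|\partial(\sigma H)\|_2^2\leq C_\eps m$.
The Euclidean Sobolev inequality then bounds the last term in \eqref{eq: chart energy}.

Finally, the subset of $\Omega$ corresponding to $\supp\theta$ is $u^{-1}(\supp\theta)\cap\{Q\leq\eps/2\}$.
It is closed in $E$ and disjoint from $\partial E$, hence closed in $N$.
All points sufficiently far out in the end lie in $\Omega$ and have $\theta=1$.
This proves (4).
\end{proof}

For the rest of this section, integrals and norms are Euclidean unless they carry a subscript $\gamma$.
We put $k := \sigma^2H$, a smooth tensor on $\R^3$ with
\begin{equation} \label{eq: k}
|k|\leq2\eps, \qquad \|k\|_6^2 + \|\partial k\|_2^2\leq C_\eps m .
\end{equation}
The next lemma estimates the first variation of the Sobolev quotient of a bubble in the direction $k$.
It is here that the order $\sqrt m$ improves to $m$.

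\begin{lemma} \label{lem: first variation}
For a bubble $U$, let
\[
T_{ij} := -\partial_iU\,\partial_jU + \Bigl(\tfrac12|\partial U|^2 - \tfrac S6U^6\Bigr)\delta_{ij}.
\]
Then $\left|\int k_{ij}T_{ij}\right| \leq C_\eps m\|U\|_\infty^2$.
\end{lemma}

\begin{proof}
Write $\ell := \|U\|_\infty$.
The Hessian of $U^{-2}$ is a multiple of the identity, that is,
\[
U\partial_i\partial_jU - 3\partial_iU\partial_jU = \bigl(\tfrac13U\Delta U - |\partial U|^2\bigr)\delta_{ij}.
\]
Together with $-\Delta U=SU^5$, this yields the classical identity
\[
T_{ij} = -\tfrac18\bigl(\partial_i\partial_j(U^2)-\Delta(U^2)\delta_{ij}\bigr).
\]
Integrating by parts, we obtain
\[
8\int k_{ij}T_{ij} = \int\partial_i(U^2)\,(\partial_jk_{ij}-\partial_i\tr k).
\]
Here and below, there is no contribution from infinity: $U^2=O(|x|^{-2})$, $\partial(U^2)=O(|x|^{-3})$, $H$ is bounded, and $\partial H\in L^2$.

Let $W_i := \partial_jH_{ij}-\partial_i\tr H$.
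Then $\partial_jk_{ij}-\partial_i\tr k=\sigma^2W_i+O(|\sigma H||\partial\sigma|)$, and so
\begin{equation} \label{eq: first variation split}
8\int k_{ij}T_{ij} = \int\partial_i(\sigma^2U^2)W_i + O\left(\int_D U^2|\partial\sigma||\partial H| + U|\partial U||\sigma H||\partial\sigma|\right).
\end{equation}
By H\"older's inequality, \eqref{eq: bubble norms}, and \eqref{eq: chart energy}, the error term is at most
\[
C\ell^2\|\partial\sigma\|_2\|\partial H\|_{L^2(D)} + C\ell\|\partial U\|_3\|\sigma H\|_6\|\partial\sigma\|_2 \leq C_\eps m\ell^2 .
\]

For the main term, recall the divergence form of the scalar curvature,
\[
\sqrt{\det\gamma}\,\scal_\gamma = \partial_l\Bigl(\sqrt{\det\gamma}\,\bigl(\gamma^{ij}\Gamma^l_{ij}-\gamma^{il}\Gamma^j_{ij}\bigr)\Bigr) + O(|\partial H|^2).
\]
The vector field under the derivative equals $W_l+O(|H||\partial H|)$.
Testing this identity with $\sigma^2U^2$ gives
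\[
\left|\int\partial_i(\sigma^2U^2)W_i\right| \leq C\ell^2\int_D\bigl(\scal_\gamma+|\partial H|^2+|\partial\sigma||\partial H|\bigr) + C\ell\int_D|\partial U||\sigma H||\partial H| .
\]
The right-hand side is at most $C_\eps m\ell^2$ by the same estimates, and the lemma follows from \eqref{eq: first variation split}.
\end{proof}

We can now prove the Sobolev inequality.

\begin{proof}[Proof of Theorem \ref{th: sobolev}]
We take $\theta$ from Lemma \ref{lem: chart}, for a universal $\eps$ chosen below.
Since $\gamma$ and $\delta$ are comparable on $D$, \eqref{eq: capacity} follows from \eqref{eq: chart energy}.

Let $f \not\equiv 0$ be Lipschitz with compact support in $\supp\theta$, and regard it as a function on $\R^3$.
We may assume that $f\geq0$ and $\|f\|_6=1$.
On the support of $f$, we have $\gamma=\delta+k$.
Define $a^{ij}$ and $b$ on $\R^3$ by
\[
1+b=\sqrt{\det(\delta+k)}, \qquad \delta^{ij}+a^{ij}=(1+b)\bigl((\delta+k)^{-1}\bigr)^{ij},
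\]
so that
\begin{equation} \label{eq: a b}
a=\tfrac12(\tr k)\delta-k+O(|k|^2), \qquad b=\tfrac12\tr k+O(|k|^2).
\end{equation}
Set
\[
\mathcal D := \int|\partial f|^2-S > 0, \qquad \mathcal L(f) := \int\Bigl(a^{ij}\partial_if\,\partial_jf-\tfrac S3\,bf^6\Bigr).
\]
Since $(1+t)^{1/3}\leq1+t/3$, we have
\begin{equation} \label{eq: deficit}
\|\nabla f\|_{2,\gamma}^2-S\|f\|_{6,\gamma}^2 \geq \mathcal D+\mathcal L(f).
\end{equation}

We first fix a small universal number $d_0\in(0,1)$.
If $\mathcal D\leq d_0$, Theorem \ref{th: BE} provides $c\in\R$ and a bubble $U$ with $\|\partial(f-cU)\|_2\leq C\sqrt{\mathcal D}$.
For $d_0$ small, the conditions $f\geq0$ and $\|f\|_6=1$ force $|c-1|\leq C\sqrt{\mathcal D}$.
Thus $\rho := f-U$ satisfies
\begin{equation} \label{eq: rho}
\|\partial\rho\|_2+\|\rho\|_6\leq C\sqrt{\mathcal D}.
\end{equation}
After decreasing $d_0$, we also have
\begin{equation} \label{eq: sup}
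\ell := \|U\|_\infty\leq4\|f\|_\infty .
\end{equation}
Otherwise $f\leq U/2$ on the ball $\{|x-y|\leq1/\lambda\}$, where $U\geq\ell/\sqrt2$.
This ball carries a fixed fraction of $\int U^6$, which contradicts \eqref{eq: rho}.

Suppose now that $\mathcal D\geq d_0$.
Since $|\mathcal L(f)|\leq C\eps(\mathcal D+1)$, the right-hand side of \eqref{eq: deficit} is non-negative once $\eps$ is small in terms of $d_0$.
This proves \eqref{eq: sobolev} in this case.

Suppose instead that $\mathcal D\leq d_0$.
We use $|f^6-U^6|\leq C(U^5|\rho|+\rho^6)$, together with \eqref{eq: bubble norms}, \eqref{eq: k}, and \eqref{eq: rho}, to estimate
\begin{align*}
|\mathcal L(f)-\mathcal L(U)| &\leq C\|k\|_6\bigl(\|\partial U\|_3\|\partial\rho\|_2+\|U^5\|_{3/2}\|\rho\|_6\bigr)+C\eps\bigl(\|\partial\rho\|_2^2+\|\rho\|_6^6\bigr)\\
&\leq C_\eps\ell\sqrt{m\mathcal D}+C\eps\mathcal D .
\end{align*}
The constant in the last term does not depend on $\eps$.
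We fix $\eps$ so small that this term is at most $\mathcal D/2$.
By Young's inequality,
\[
|\mathcal L(f)-\mathcal L(U)|\leq\mathcal D+Cm\ell^2 .
\]
Finally, \eqref{eq: a b}, \eqref{eq: bubble norms}, \eqref{eq: k}, and Lemma \ref{lem: first variation} give
\[
|\mathcal L(U)|\leq\left|\int k_{ij}T_{ij}\right|+C\|k\|_6^2\bigl(\|\partial U\|_3^2+\|U^6\|_{3/2}\bigr)\leq Cm\ell^2 .
\]
Hence the right-hand side of \eqref{eq: deficit} is at least $-Cm\ell^2$, and \eqref{eq: sobolev} follows from \eqref{eq: sup}.
\end{proof}

\section{The proof of Theorem \ref{th: mass volume}} \label{sec: mass volume}

Let $(M,g)$, $p$, and $G$ be as in Section \ref{sec: intro}, and put
\[
N := M\setminus\{p\}, \quad \gamma := G^4g, \quad s := G^{-1}, \quad m := m(M,p), \quad V := \vol(M,g), \quad V_0 := 2\pi^2 .
\]
In this section, all derivatives, integrals, and norms are taken with respect to $\gamma$.
By Lemma \ref{lem: blow-up}, Theorem \ref{th: sobolev} applies to $(N,\gamma)$, and $s$ satisfies \eqref{eq: intro pde}.
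We let $\theta$ be the cutoff function of that theorem.

Call a Lipschitz function $w$ on $N$ \emph{admissible} if $w=O(|z|^{-1})$ and $|\nabla w|=O(|z|^{-2})$.
The function $s$ is admissible, as is $s_t := \min(s,t)$ for $t>0$.
Cutting off at infinity shows that, for admissible $w$, we may apply \eqref{eq: sobolev} to $\theta w$, and that
\begin{equation} \label{eq: weak}
\int\langle\nabla s,\nabla w\rangle=\tfrac34\int s^5w .
\end{equation}
In particular, \eqref{eq: capacity} and \eqref{eq: sobolev} imply
\begin{equation} \label{eq: rough sobolev}
\|\theta w\|_6^2\leq C\int|\nabla w|^2+Cm\|w\|_\infty^2 .
\end{equation}

We measure the flux and the volume above the level $t$ by
\[
F(t) := \tfrac34\int_{s>t}s^5, \qquad e(t) := \tfrac34\int_{s>t}s^6 .
\]
Both functions are non-increasing and right-continuous, and
\begin{equation} \label{eq: F e}
tF(t)\leq e(t)\leq\tfrac34V, \qquad \int_0^\infty F(t)\,dt=\tfrac34V .
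\end{equation}
Taking $w=s_t$, $w=(s-t)_+$, and $w=s$ in \eqref{eq: weak}, we find
\begin{equation} \label{eq: energies}
\int_{s\leq t}|\nabla s|^2\leq4\pi t, \qquad \int_{s>t}|\nabla s|^2\leq e(t), \qquad \int|\nabla s|^2=\tfrac34V .
\end{equation}

The first step is to locate the total flux $4\pi$.

\begin{lemma} \label{lem: flux}
For $0<t\leq L$, we have
\[
\tfrac34\int_{t<s\leq L}\theta^6s^5 \geq 4\pi-C\bigl(t^2+m^3t^5+\sqrt{mV}\bigr)-\frac{3V}{4L}.
\]
\end{lemma}

\begin{proof}
The function $1-\theta^6$ has compact support.
By \eqref{eq: weak}, \eqref{eq: capacity}, and \eqref{eq: energies},
\[
\tfrac34\int(1-\theta^6)s^5=-6\int\theta^5\langle\nabla s,\nabla\theta\rangle\leq C\sqrt{mV}.
\]
By \eqref{eq: rough sobolev} and \eqref{eq: energies}, $\|\theta s_\tau\|_6^2\leq C(\tau+m\tau^2)$ for every $\tau>0$.
Hence
\[
\int_{\tau/2<s\leq\tau}\theta^6s^5\leq\frac2\tau\|\theta s_\tau\|_6^6\leq C(\tau^2+m^3\tau^5).
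\]
Summing over $\tau=2^{-j}t$ for $j\geq0$ gives $\int_{s\leq t}\theta^6s^5\leq C(t^2+m^3t^5)$.
Lastly, $F(L)\leq3V/(4L)$ by \eqref{eq: F e}.
We subtract these three contributions from $\frac34\int s^5=4\pi$.
\end{proof}

This already settles the case of small volume.

\begin{corollary} \label{cor: small volume}
There are universal constants $v_0,c_1>0$ such that $mV\geq c_1$ whenever $V\leq v_0$.
\end{corollary}

\begin{proof}
Taking $t=L=V$ in Lemma \ref{lem: flux} gives
\[
4\pi-\tfrac34\leq C\bigl(V^2+(mV)^3V^2+\sqrt{mV}\bigr).
\]
This is impossible when $V$ and $mV$ are both sufficiently small.
\end{proof}

We turn to the case of small mass, in which the sharp constant in \eqref{eq: sobolev} is needed.
Testing with a truncation of $s$ bounds the volume deficit by the flux through the level of truncation.

\begin{proposition} \label{prop: truncation}
There are universal constants $m_0\in(0,1)$ and $\Lambda\geq1$ such that, if $V\leq V_0$ and $m\leq m_0$, then
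\begin{equation} \label{eq: truncation}
(V_0-V)+e(L)\leq C\bigl(LF(L)+mL^2\bigr) \qquad \text{for all } L\geq\Lambda .
\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{lem: flux}, we may choose universal constants $t_0<1$, $\Lambda\geq1$, and $m_0<1$ so that $\int_{t_0<s\leq\Lambda}\theta^6s^5\geq1$.
For $L\geq\Lambda$, the function $f := \theta s_L$ then satisfies
\begin{equation} \label{eq: nontrivial}
\|f\|_6^6\geq t_0 .
\end{equation}

By Sard's theorem and right-continuity, it is enough to prove \eqref{eq: truncation} when $L$ is a regular value of $s$; this includes all $L>\max s$.
The Divergence Theorem on $\{s>L\}$ gives $\int_{s=L}|\nabla s|=F(L)$.
Since
\[
|\nabla f|^2=\langle\nabla s_L,\nabla(\theta^2s_L)\rangle+s_L^2|\nabla\theta|^2,
\]
the Divergence Theorem on $\{s<L\}$ and \eqref{eq: capacity} yield
\begin{align*}
\int|\nabla f|^2&=\tfrac34\int_{s\leq L}\theta^2s^6+L\int_{s=L}\theta^2|\nabla s|+\int s_L^2|\nabla\theta|^2\\
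&\leq\tfrac34\int_{s\leq L}\theta^2s^6+LF(L)+CmL^2 .
\end{align*}
Put $V_L := \int_{s\leq L}s^6=V-\frac43e(L)$.
By H\"older's inequality, $\int_{s\leq L}\theta^2s^6\leq V_L^{2/3}\|f\|_6^2$.
Inserting these bounds into \eqref{eq: sobolev} and recalling that $S=\frac34V_0^{2/3}$, we obtain
\[
\tfrac34\bigl(V_0^{2/3}-V_L^{2/3}\bigr)\|f\|_6^2\leq LF(L)+CmL^2 .
\]
As $0\leq V_L\leq V_0$, we have $V_0-V_L\leq\frac32V_0^{1/3}(V_0^{2/3}-V_L^{2/3})$.
The proposition now follows from \eqref{eq: nontrivial}.
\end{proof}

The next lemma controls this flux by the volume above a slightly lower level.

\begin{lemma} \label{lem: flux decay}
If $V\leq V_0$ and $0<a<b$, then
\[
F(b)\leq C\left(\frac{e(a)^{4/3}}{b-a}+\sqrt{m\,e(a)}+am\right).
\]
\end{lemma}

\begin{proof}
Put $\xi := 1-\theta$, which has compact support.
Since $\theta^6+\xi^2\geq1/64$, it suffices to bound
\[
\int_{s>b}\theta^6s^5 \qquad\text{and}\qquad \beta := \tfrac34\int\xi^2s^5 .
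\]

For the first integral, apply \eqref{eq: rough sobolev} to $w=\min((s-a)_+,b-a)$.
By \eqref{eq: energies},
\[
(b-a)^2\Bigl(\int_{s>b}\theta^6\Bigr)^{1/3}\leq C\bigl(e(a)+m(b-a)^2\bigr).
\]
H\"older's inequality and the bound $e(a)\leq\frac34V_0$ then give
\[
\int_{s>b}\theta^6s^5\leq\Bigl(\int_{s>b}\theta^6\Bigr)^{1/6}\Bigl(\int_{s>b}s^6\Bigr)^{5/6}\leq C\left(\frac{e(a)^{4/3}}{b-a}+\sqrt{m\,e(a)}\right).
\]

For the second integral, let $X := \|\xi\nabla s\|_2$.
Taking $w=\xi^2$ in \eqref{eq: weak} shows that
\[
\beta\leq2X\|\nabla\xi\|_2\leq C\sqrt m\,X .
\]
Taking $w=\xi^2s_a$ shows that
\[
\int_{s\leq a}\xi^2|\nabla s|^2=\tfrac34\int\xi^2s_as^5-2\int\xi s_a\langle\nabla s,\nabla\xi\rangle\leq a\beta+2aX\|\nabla\xi\|_2\leq Ca\sqrt m\,X .
\]
Together with \eqref{eq: energies}, this gives $X^2\leq e(a)+Ca\sqrt m\,X$, and hence $X\leq C(\sqrt{e(a)}+a\sqrt m)$.
Therefore $\beta\leq C(\sqrt{m\,e(a)}+am)$.
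\end{proof}

It remains to iterate these two estimates.

\begin{proof}[Proof of Theorem \ref{th: mass volume}]
Since $m\geq0$, there is nothing to prove when $V\geq V_0$, so we assume that $V<V_0$.
We claim that
\begin{equation} \label{eq: linear}
V_0-V\leq Cm .
\end{equation}
The theorem follows from this claim.
Indeed, if $V\geq v_0$, then \eqref{eq: linear} gives $V_0\leq(1+Cm/v_0)V$.
If $V\leq v_0$, then Corollary \ref{cor: small volume} gives $V_0\leq(V_0/c_1)mV$.

In proving \eqref{eq: linear}, we may assume that $m$ is smaller than any given universal constant; in particular, we take $m\leq m_0$.
Let $L\geq\Lambda$ and $L\leq a<b\leq2L$.
We apply Proposition \ref{prop: truncation} at the level $b$, and then Lemma \ref{lem: flux decay} and Young's inequality.
This gives universal constants $C_1$ and $C_2$ such that
\begin{equation} \label{eq: recursion}
(V_0-V)+e(b)\leq C_1\frac L{b-a}\,e(a)^{4/3}+\frac1{16}e(a)+C_2mL^2 .
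\end{equation}
Define $e_*>0$ by $2C_1e_*^{1/3}=1/16$.

We next find a level at which the iteration can start.
For any $\Lambda'>\Lambda$, the second identity in \eqref{eq: F e} provides some $L\in[\Lambda,\Lambda']$ with $LF(L)\leq V_0/\log(\Lambda'/\Lambda)$.
By Proposition \ref{prop: truncation},
\[
e(L)\leq\frac C{\log(\Lambda'/\Lambda)}+Cm\Lambda'^2 .
\]
We fix a universal $\Lambda'$ for which the first term is at most $e_*/2$, and assume that $m$ is so small that the second term is at most $e_*/2$.
Then $e(L)\leq e_*$.

Suppose, for contradiction, that $\kappa := V_0-V-C_2mL^2$ is positive.
Put $t_j := (2-2^{-j})L$ and $E_j := e(t_j)$ for $j\geq0$.
With $a=t_j$ and $b=t_{j+1}$, inequality \eqref{eq: recursion} becomes
\[
\kappa+E_{j+1}\leq\Bigl(2^{j+1}C_1E_j^{1/3}+\tfrac1{16}\Bigr)E_j .
\]
If $E_j\leq8^{-j}e_*$, then the factor in parentheses is at most $1/8$, so that
\[
\kappa+E_{j+1}\leq8^{-j-1}e_* .
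\]
Since $E_0\leq e_*$, this holds for every $j$ by induction.
Letting $j\to\infty$ gives $\kappa\leq0$, a contradiction.
Hence $V_0-V\leq C_2\Lambda'^2m$, which is \eqref{eq: linear}.
\end{proof}

\section{Applications of Theorem \ref{th: mass volume}} \label{sec: applications}

We first prove the mass gap.
For its topological part, we use the classification of Bray--Neves \cite{BN} and Akutagawa--Neves \cite{AN}.
It states that a closed, connected three-manifold carrying a conformal class with
\[
Y(M,[g])>Y(\R\mathbb P^3)=2^{-2/3}Y(\Sph^3)
\]
is $\Sph^3$ or a finite connected sum of $\Sph^2$-bundles over the circle.

\begin{proof}[Proof of Corollary \ref{cor: gap}]
A Yamabe metric with $\scal\equiv6$ satisfies $Y(M,[g])=6\vol(M,g)^{2/3}$, and $Y(\Sph^3)=6(2\pi^2)^{2/3}$.
Thus
\[
\left(\frac{Y(\Sph^3)}{Y(M,[g])}\right)^{3/2}=\frac{2\pi^2}{\vol(M,g)},
\]
and the first assertion is a restatement of \eqref{eq: mass volume}.
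Under the topological hypothesis, the classification shows that this ratio is at least two, which gives the second assertion.
\end{proof}

We finish by checking that the dependence on the mass has the optimal order.

\begin{example}[Round spheres] \label{ex: spheres}
Let $(M,g)$ be the round three-sphere of radius $\rho\leq1$, so that $\scal\geq6$ and $\vol(M,g)=2\pi^2\rho^3$.
With $r := \dist(p,\cdot)/\rho$ and $\omega := \sqrt{1-3\rho^2/4}$, solving the radial equation gives
\[
G=\frac{\sin(\omega(\pi-r))}{\rho\sin(\omega\pi)\sin r}, \qquad m(M,p)=-\frac{2\omega}\rho\cot(\omega\pi).
\]
Consequently, $m(M,p)\sim\frac{3\pi}2(1-\rho)$ as $\rho\uparrow1$, and $m(M,p)\sim\frac{16}{3\pi}\rho^{-3}$ as $\rho\downarrow0$.
The ratio
\[
\frac1{m(M,p)}\left(\frac{2\pi^2}{\vol(M,g)}-1\right)
\]
therefore tends to $2/\pi$ in the first limit and to $3\pi/16$ in the second.
Thus \eqref{eq: mass volume} has the correct order in both regimes, and its constant satisfies $C\geq2/\pi$.
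\end{example}

\appendix

\section{The asymptotics of Green's function and the blow-up} \label{sec: appendix}

The following facts are standard for the conformal Laplacian \cite{LP}, and appear in \cite{Manea} for the operator used here.
We include the short argument.
The notation $O_2(r^\alpha)$ means that derivatives of order $j\leq2$ are $O(r^{\alpha-j})$.

\begin{lemma} \label{lem: blow-up}
Let $(M,g)$ be a closed, connected three-manifold with $\scal_g\geq6$, and let $G$ solve $(-\Delta_g+3/4)G=4\pi\delta_p$.
With $r := \dist(p,\cdot)$, there is a constant $A$ such that $G=r^{-1}+A+O_2(r^{1/2})$ near $p$.
The manifold $(M\setminus\{p\},\gamma)$, where $\gamma := G^4g$, is asymptotically flat, with non-negative scalar curvature and ADM mass $2A$.
The function $s := G^{-1}$ satisfies \eqref{eq: intro pde} with respect to $\gamma$, and $s=O(|z|^{-1})$ and $|\nabla s|=O(|z|^{-2})$ at infinity.
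\end{lemma}

\begin{proof}
The maximum principle gives $G>0$.
Let $x$ be normal coordinates at $p$, and let $\chi$ be a cutoff function supported in this chart and equal to one near $p$.
Since $g=\delta+O(r^2)$, we have
\[
(-\Delta_g+\tfrac34)(\chi/r)=4\pi\delta_p+\phi,
\]
where $\phi=O(r^{-1})$, with the corresponding bounds on its derivatives.
In particular, $\phi\in L^2$, so $G-\chi/r$ belongs to $W^{2,2}(M)\subset C^{0,1/2}(M)$.
Let $A$ be its value at $p$.
Schauder estimates on dyadic annuli give the stated expansion.

In the inverted coordinates $z := x/|x|^2$, it follows that
\[
\gamma=\left(1+\frac{4A}{|z|}\right)\delta+O_2(|z|^{-3/2}).
\]
The conformal transformation law gives
\[
\scal_\gamma=G^{-5}(-8\Delta_gG+\scal_gG)=s^4(\scal_g-6),
\]
which is non-negative and $O(|z|^{-4})$.
Hence $\gamma$ is asymptotically flat with ADM mass $2A$.
The decay of $s$ and $\nabla s$ is read off from the expansion of $G$.

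Applying the transformation law to $g=s^4\gamma$, we obtain $-8\Delta_\gamma s+\scal_\gamma s=\scal_g s^5$, that is, $-\Delta_\gamma s=\frac34s^5$.
The volume forms are related by $dv_g=s^6\,dv_\gamma$, so $\int s^6\,dv_\gamma=\vol(M,g)$.
Finally, integrating the equation for $G$ over $M$ gives $\frac34\int s^5\,dv_\gamma=\frac34\int_MG\,dv_g=4\pi$.
\end{proof}

\end{document}
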